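\documentclass[10pt,letterpaper]{article}
\usepackage{fullpage,times,parskip}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Lipschitz extension by inverse distance weighting:\\ a short proof of the outlier removal theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of embedding a finite metric into Euclidean space after discarding a few points, called outliers. Chawla and Sheridan proved that if $k$ outliers suffice for distortion $c$, then an embedding with $O(k\log^2 k/\epsilon)$ outliers and distortion $(1+\epsilon)c$ can be found in polynomial time. We give a short, self-contained proof of their theorem, with smaller constants.

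The hard step is to extend a Lipschitz map into a Banach space to $k$ more points, losing only a factor $O(\log k)$. We show that a classical interpolation formula does this: send each new point to an average of known values, weighted by inverse distance raised to the power $H_k\approx\ln k$. The analysis takes half a page and uses only the inequalities of Jensen and Bernoulli. It lowers the extension factor from $125H_k$ to $8H_k$.
\end{abstract}

\section{Introduction}

Distortion is a worst case measure, so a handful of corrupted points can ruin every embedding of an otherwise well behaved data set. Outlier embeddings, introduced by Sidiropoulos, Wang and Wang~\cite{SWW}, allow such points to be discarded. A $(k,c)$-outlier embedding of a metric space embeds all but $k$ of its points with distortion at most $c$. For the host space $\ell_2$, Chawla and Sheridan~\cite{CS} showed that minimizing $k$ is NP-hard. Their main theorem is a bicriteria approximation that loses a factor $1+\epsilon$ in $c$ and a factor $O(\log^2k/\epsilon)$ in $k$. The purpose of this paper is to simplify its proof.

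\paragraph{From extensions to outlier removal.}
The algorithm of~\cite{CS} solves a semidefinite program (SDP) and rounds the solution at a threshold. This part is already short, and we keep it. The work lies in showing that the SDP is a relaxation. One must extend an embedding of the good set $S$ to the $k$ outliers without stretching any distance by more than an extra factor $O(\log k)$. In~\cite{CS} the outliers are clustered using a random radius and a random permutation. Pairs of points are divided into four cases, the probability of separating a close pair is bounded by a harmonic sum, and the resulting random maps are averaged.

\paragraph{Extension by a formula.}
We replace that argument by a formula. Let $T\subseteq S$ consist of one nearest neighbor of each outlier, and let $p=H_k$ be the $k$th harmonic number. We extend a map $f$ on $S$ to an outlier $x$ by
\[
F(x)=\frac{\sum_{t\in T}d(x,t)^{-p}f(t)}{\sum_{t\in T}d(x,t)^{-p}} .
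\]
Suppose $f$ is $1$-Lipschitz. Since $p\ge\ln k$, distant points cannot drag the average far, and $F(x)$ lies within $O(d(x,t))$ of every $f(t)$. Moving from $x$ to $y$ changes the weight of $t$ by a fraction of about $p\,d(x,y)/d(x,t)$. When these two estimates are multiplied, $d(x,t)$ cancels, term by term. The proof therefore needs no clustering, no randomness, and no distinction between close and distant pairs.

Sections~\ref{sec:sdp} and~\ref{sec:ext} contain the entire proof of the main theorem. Section~\ref{sec:l1}, which they do not use, shows that the same weights give the nested compositions into $\ell_1$ of~\cite{CS}. We do not revisit the hardness results.

\subsection*{Further related work}

\paragraph{Lipschitz extension.}
The formula above is Shepard's interpolant~\cite{Shepard}, a standard tool for scattered data. To our knowledge, the analysis given here for arbitrary metric spaces is new. Raising weights to a logarithmic power is an idea of Johnson, Lindenstrauss and Schechtman~\cite{JLS}, who extended Banach-valued maps \emph{from} $n$ points with loss $O(\log n)$. Streamlined proofs of their bound are given by Bru\`e, Di Marino and Stra~\cite{BDS} and by Basso~\cite{Basso24}. Both embed the domain into a Banach space and estimate pointwise slopes, of an averaging kernel and of a Whitney-type partition of unity respectively. We compare two points directly. Restricting attention to the nearest neighbors of the new points is a device of Mendel and Naor~\cite{MN}, and also appears in~\cite{CS}.

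\paragraph{Other routes to the theorem.}
Mendel and Naor~\cite[Claim 1]{MN} showed that the loss in extending \emph{to} $k$ points exceeds the worst loss in extending \emph{from} $k$ points by at most $2$. Deeper theorems thus give asymptotically better factors than ours: $O(\log k/\log\log k)$ for Banach spaces by Lee and Naor~\cite{LN}, as noted in~\cite{Basso18}, and $O(\sqrt{\log k})$ for Hilbert spaces by Johnson and Lindenstrauss~\cite{JL}. Used in Section~\ref{sec:sdp}, the latter even reduces the number of outliers to $O(k\log k/\epsilon)$. The shortest earlier route that we know of combines~\cite{MN} with Mendel's proof~\cite{Mendel} of the Johnson--Lindenstrauss extension theorem. It passes to a Gaussian $L_2$ space, applies McShane's extension at each sample point, bounds a maximum of Gaussians, and glues the result to the map on $S$. Our proof needs none of these steps and, unlike that one, covers every normed target.

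\paragraph{Outlier embeddings.}
Chubarian and Sidiropoulos~\cite{ChS} studied outlier embeddings into the line. Chawla, Filtser, Sheridan and Trachtenberg~\cite{CFST} recently treated probabilistic embeddings into trees, and obtained bi-Lipschitz extensions into $\ell_1$ that are stronger than Theorem~\ref{thm:l1} below. Their arguments are again based on random partitions, in the style of Calinescu, Karloff and Rabani~\cite{CKR}.

\section{Definitions and main results}

Throughout, $(X,d)$ is a metric space with $n$ points. We write $d(x,S)=\min_{s\in S}d(x,s)$ and $H_k=\sum_{i=1}^k1/i$, with $H_0=0$.

\subsection*{Outlier embeddings and Lipschitz extensions}

\begin{definition}
A map $\alpha$ from $S\subseteq X$ to a normed space is \emph{$L$-Lipschitz} if $\|\alpha(x)-\alpha(y)\|\le L\,d(x,y)$ for all $x,y\in S$. It is \emph{expanding} if $\|\alpha(x)-\alpha(y)\|\ge d(x,y)$ for all $x,y\in S$. It has \emph{distortion at most $c$} if it is expanding and $c$-Lipschitz.
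\end{definition}

\begin{definition}
A \emph{$(k,c)$-outlier embedding} of $X$ is a map of distortion at most $c$ defined on a set $S\subseteq X$ with $|X\setminus S|\le k$.
\end{definition}

\subsection*{Main results}

\paragraph{Lipschitz extensions.}
The following is Theorem 2.6 of~\cite{CS}, with $8$ in place of $125$.

\begin{thm}\label{thm:ext}
Let $S\subseteq X$ be nonempty with $1\le|X\setminus S|\le k$, and let $Y$ be a normed space. Every $L$-Lipschitz map $f:S\to Y$ extends to an $8H_kL$-Lipschitz map $F:X\to Y$.
\end{thm}

\paragraph{Outlier embeddings.}
From it we derive the main theorem, Theorem 2.9 of~\cite{CS}, again with $8$ in place of $125$.

\begin{thm}\label{thm:main}
There is a polynomial time algorithm that, given $(X,d)$, $c\ge1$ and $\gamma>1$, returns a set $\hat K\subseteq X$ and an embedding of $X\setminus\hat K$ into $\ell_2$ with distortion at most $\gamma c$. If $X$ has a $(k,c)$-outlier embedding into $\ell_2$, then
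\[
|\hat K|\le 2\,\frac{(8H_k)^2+\gamma^2}{\gamma^2-1}\,k .
\]
In particular, $\gamma=1+\epsilon$ with $\epsilon\in(0,1]$ gives $|\hat K|\le(64H_k^2+4)k/\epsilon$.
\end{thm}

\paragraph{Nested compositions.}
In $\ell_1$ one can also prevent contraction.

\begin{thm}\label{thm:l1}
Let $S\subseteq X$ be nonempty with $1\le|X\setminus S|\le k$, and let $\alpha_S:S\to\ell_1$ have distortion at most $c_S$. Suppose that every set of at most $k+1$ points of $X$ embeds into $\ell_1$ with distortion at most $\zeta$. Then there is a map $\alpha:X\to\ell_1$ of distortion at most $23H_k\max\{c_S,\zeta\}$ that induces the same distances on $S$ as $\alpha_S$.
\end{thm}

If all of $X$ embeds with distortion $c_X\ge c_S$, we may take $\zeta=c_X$. In the language of~\cite{CS} this gives a $23H_kc_X$-nested composition, where their Theorem 2.7 has $382H_kc_X$.

\section{SDP relaxation and approximation}\label{sec:sdp}

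In this section we deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:ext}. The program and its rounding are those of~\cite{CS}. For an integer $k\ge0$ put $\Lambda=(8H_k)^2$, and consider the following SDP in vectors $v_x$ and scalars $\delta_x\in[0,1]$:
\begin{equation}\label{eq:sdp}\tag{SDP$_k$}
\begin{aligned}
\min\quad&\sum_{x\in X}\delta_x\\
\text{s.t.}\quad&(1-\delta_x-\delta_y)\,d(x,y)^2\le\|v_x-v_y\|_2^2\le\bigl(1+\Lambda(\delta_x+\delta_y)\bigr)\,c^2d(x,y)^2\qquad\forall x,y\in X.
\end{aligned}
\end{equation}
It is always feasible, since we may take every $v_x=0$ and every $\delta_x=1$.

\begin{lem}\label{lem:sdp}
If $X$ has a $(k,c)$-outlier embedding into $\ell_2$, then \eqref{eq:sdp} has value at most $k$.
\end{lem}

\begin{proof}
Let $f:S\to\ell_2$ be the embedding, where we may assume $S\ne\emptyset$. Let $F$ be its extension from Theorem~\ref{thm:ext}, or $F=f$ if $S=X$. Set $v_x=F(x)$, and let $\delta$ be the indicator of $X\setminus S$. For a pair in $S$, the constraint says that $f$ has distortion at most $c$. For any other pair we have $\delta_x+\delta_y\ge1$. The lower bound is then vacuous, and the upper bound holds because $\|v_x-v_y\|_2^2\le\Lambda c^2d(x,y)^2$.
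\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Solve \eqref{eq:sdp} and set
\[
\theta=\frac{\gamma^2-1}{2(\Lambda+\gamma^2)}<\frac12,\qquad \hat K=\{x:\delta_x>\theta\}.
\]
The threshold is chosen so that $1+2\theta\Lambda=\gamma^2(1-2\theta)$. For $x,y\notin\hat K$ the constraint therefore gives
\[
(1-2\theta)\,d(x,y)^2\le\|v_x-v_y\|_2^2\le(1-2\theta)\,\gamma^2c^2d(x,y)^2 .
\]
So $x\mapsto v_x/\sqrt{1-2\theta}$ has distortion at most $\gamma c$ on $X\setminus\hat K$, whatever the value of $k$. If $X$ has a $(k,c)$-outlier embedding, then Lemma~\ref{lem:sdp} gives $|\hat K|\le\sum_x\delta_x/\theta\le k/\theta$, which is the claimed bound. The algorithm tries $k=0,1,\dots,n$ and returns the solution with the smallest $\hat K$.\footnote{Finite precision costs nothing. Take the input to be rational and represent vectors by their Gram matrix. With one $v_x$ fixed at the origin, the feasible region is bounded. It has an explicit interior point: all $\delta_x$ equal to $3/4$, and the other vectors short and orthogonal. The ellipsoid method~\cite{GLS} thus finds a feasible solution within $\eta$ of the optimum in time polynomial in the input size and $\log(1/\eta)$. As $k/\theta$ is a rational number of polynomial bit length, some $\eta$ of polynomial bit length gives $|\hat K|\le\lfloor(k+\eta)/\theta\rfloor=\lfloor k/\theta\rfloor$.}
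\end{proof}

\section{Lipschitz extensions}\label{sec:ext}

We now prove Theorem~\ref{thm:ext}. Let $K=X\setminus S$ and $p=H_k$. Then $p\ge1$ and $p\ge\ln k$, so $k^{1/p}\le e$. For each $x\in K$ choose a nearest point of $S$, and let $T$ be the set of chosen points, so that $|T|\le k$. Put $F=f$ on $S$, and for $x\in K$ define
\[
w_x(t)=d(x,t)^{-p},\qquad W_x=\sum_{t\in T}w_x(t),\qquad F(x)=\frac1{W_x}\sum_{t\in T}w_x(t)f(t).
\]
Since $f$ is $L$-Lipschitz on $S$, the theorem follows from the next lemma.

\begin{lem}\label{lem:expansion}
The map $F$ satisfies the following bounds.
\begin{enumerate}[(a)]
\item If $x\in K$ and $s\in S$, then $\|F(x)-f(s)\|\le4L\,d(x,s)$.
\item If $x,y\in K$, then $\|F(x)-F(y)\|\le8pL\,d(x,y)$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:expansion}(a)]
The set $T$ contains a nearest point to $x$, so $W_x\ge d(x,S)^{-p}$. By Jensen's inequality,
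\begin{equation}\label{eq:mean}
\sum_{t\in T}\frac{w_x(t)}{W_x}\,d(x,t)\le\Bigl(\sum_{t\in T}\frac{w_x(t)}{W_x}\,d(x,t)^p\Bigr)^{1/p}=\Bigl(\frac{|T|}{W_x}\Bigr)^{1/p}\le e\,d(x,S).
\end{equation}
Average the bound $\|f(t)-f(s)\|\le L\,(d(x,t)+d(x,s))$ with the weights $w_x(t)/W_x$. Since $d(x,S)\le d(x,s)$, we get $\|F(x)-f(s)\|\le(e+1)L\,d(x,s)\le4L\,d(x,s)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:expansion}(b)]
For $0<a\le b$, Bernoulli's inequality gives $a^{-p}-b^{-p}=a^{-p}\bigl(1-(a/b)^p\bigr)\le p\,\frac{b-a}{b}\,a^{-p}$. Take $a$ and $b$ to be the smaller and the larger of $d(x,t)$ and $d(y,t)$. Then $b-a\le d(x,y)$ and $b\ge d(x,t)$, so
\begin{equation}\label{eq:weights}
|w_y(t)-w_x(t)|\le p\,\frac{d(x,y)}{d(x,t)}\,\bigl(w_x(t)+w_y(t)\bigr).
\end{equation}
By symmetry assume $W_x\le W_y$. The definition of $F(x)$ says that $\sum_tw_x(t)(f(t)-F(x))=0$. Hence
\begin{align*}
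W_y\,\|F(y)-F(x)\|&=\Bigl\|\sum_{t\in T}\bigl(w_y(t)-w_x(t)\bigr)\bigl(f(t)-F(x)\bigr)\Bigr\|\\
&\le\sum_{t\in T}p\,\frac{d(x,y)}{d(x,t)}\,\bigl(w_x(t)+w_y(t)\bigr)\cdot4L\,d(x,t)\\
&=4pL\,d(x,y)\,(W_x+W_y)\;\le\;8pL\,d(x,y)\,W_y,
\end{align*}
where the second line uses \eqref{eq:weights} and part (a) with $s=t$.
\end{proof}

This completes the proofs of Theorems~\ref{thm:ext} and~\ref{thm:main}.

\section{Nested compositions into $\ell_1$}\label{sec:l1}

We keep the notation of Section~\ref{sec:ext}. To prove Theorem~\ref{thm:l1}, we sample from the weights instead of averaging over them. The sampling uses exponential clocks, as in~\cite{BNS}, and is a variant of the random rates of Gupta and Talwar~\cite{GT}. We then give each cluster its own block of coordinates, as in~\cite{CS}.

Let $(\xi_t)_{t\in T}$ be independent exponential random variables of mean $1$. For $x\in K$ let $\tau(x)$ be the almost surely unique $t\in T$ that minimizes $\xi_t/w_x(t)$. For $s\in S$ let $\tau(s)=s$.

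\begin{lem}\label{lem:clocks}
For all $x,y\in X$ we have $\E\bigl[d(x,\tau(x))\,\one_{\tau(x)\ne\tau(y)}\bigr]\le2ep\,d(x,y)$.
\end{lem}

\begin{proof}
The left side vanishes if $x\in S$, so let $x\in K$. For positive numbers $a_u$, conditioning on $\xi_t$ shows that $\Pr[\xi_u>a_u\xi_t\text{ for all }u\ne t]=(1+\sum_{u\ne t}a_u)^{-1}$. Thus, for $t\in T$ and $y\in K$,
\[
\Pr[\tau(x)=t]=\frac{w_x(t)}{W_x},\qquad
\Pr[\tau(x)=\tau(y)=t]=\Bigl(\sum_{u\in T}\max\Bigl\{\frac{w_x(u)}{w_x(t)},\frac{w_y(u)}{w_y(t)}\Bigr\}\Bigr)^{-1}.
\]
Now take any $y\in X$ and put $\eta=d(x,y)/d(x,S)$. We claim that $\Pr[\tau(y)\ne t\mid\tau(x)=t]\le2p\eta$. This is trivial if $\eta\ge1/2$. Otherwise $y\in K$, and $d(y,u)/d(x,u)\in[1-\eta,1+\eta]$ for every $u\in T$. Since $\frac{1+\eta}{1-\eta}\le\frac1{1-2\eta}$, each maximum above is at most $(1-2\eta)^{-p}\,w_x(u)/w_x(t)$. So $\Pr[\tau(y)=t\mid\tau(x)=t]\ge(1-2\eta)^p\ge1-2p\eta$, proving the claim. By the claim and \eqref{eq:mean}, the expectation is at most $2p\eta\cdot e\,d(x,S)=2ep\,d(x,y)$.
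\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:l1}]
Let $C=\max\{c_S,\zeta\}$. For each $t\in T$ fix $\beta_t:K\cup\{t\}\to\ell_1$ of distortion at most $\zeta$, translated so that $\beta_t(t)=0$. Let $\alpha_\tau(x)$ consist of $\alpha_S(\tau(x))$ followed by one block for each $t\in T$. Block $t$ equals $\beta_t(x)$ if $\tau(x)=t$, and $0$ otherwise. On $S$ all these blocks vanish, so $\alpha_\tau$ induces the same distances there as $\alpha_S$.

Consider distinct $x,y\in X$. If $\tau(x)=\tau(y)=t$, then $t\in T$ and the two images differ only in block $t$, so their distance is between $d(x,y)$ and $C\,d(x,y)$. If $\tau(x)\ne\tau(y)$, summing over the blocks shows that their distance is between $D$ and $CD$, where
\[
D=d(x,\tau(x))+d(\tau(x),\tau(y))+d(\tau(y),y).
\]
The triangle inequality gives $d(x,y)\le D\le d(x,y)+2d(x,\tau(x))+2d(y,\tau(y))$. Hence every $\alpha_\tau$ is expanding, and Lemma~\ref{lem:clocks}, applied to $(x,y)$ and to $(y,x)$, gives
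\[
\E\,\|\alpha_\tau(x)-\alpha_\tau(y)\|_1\le C(1+8ep)\,d(x,y)\le23H_kC\,d(x,y).
\]
Finally, let $\alpha$ be the concatenation of the finitely many maps $\alpha_\tau$, each scaled by its probability. Distances under $\alpha$ are the expected distances under $\alpha_\tau$, so $\alpha$ has the required properties.
\end{proof}

\section{Conclusion}

A single weighted average supplies the extension behind the outlier removal theorem of Chawla and Sheridan. We close with two questions.
\begin{itemize}
\item Can an equally simple formula achieve the factor $O(\log k/\log\log k)$ of Lee and Naor?
\item Can $O(k)$ outliers and distortion $O(c)$ be achieved in polynomial time? This was asked in~\cite{CS}, and our argument does not address it.
\end{itemize}

\end{document}
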